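# On stability and metastability of domain walls in supersymmetric models with two fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** A domain wall can be heavier than a pair of other walls with the same boundary conditions. Whether an energy barrier can then protect it from decay is considered for renormalizable models with two chiral superfields. No barrier exists if the trajectory of the wall is straight. Nor does one exist for any wall of the model $W=\lambda X(\Phi^2-a^2)+\mu X^3/3$ with $\mu\le4\lambda$. However, for every $\mu\ne\lambda$ an arbitrarily small renormalizable deformation of this model produces a metastable wall. Such walls occur on an open set of couplings.

## 1. Introduction

A Wess–Zumino model usually has several isolated vacua $v_a$ of zero energy, which can be joined by planar walls $w_{ab}$. If the tension $T_{ab}$ exceeds $T_{ac}+T_{cb}$ for some third vacuum, the wall can lower its energy by splitting in two. The splitting may start at once, through a negative mode, or it may be held back by a barrier. Voloshin [1] raised this alternative and studied it for the superpotential

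$$W=\lambda X(\Phi^2-a^2)+\tfrac13\mu X^3,\qquad \xi^2=\mu/\lambda>0. \tag{1}$$

The vacua are $v_{1,3}=(\pm a,0)$ and $v_{2,4}=(0,\pm a/\xi)$. He found that the "diagonal" wall $w_{13}$, with $X=0$, acquires a negative mode at $\xi>1$, exactly where it becomes heavier than two "side" walls. He established its global stability only for $\xi$ just below 1. He left open whether the coincidence of the two thresholds is universal, or whether more general models have metastable walls.

Much has since been learned about the model (1). The side walls are BPS saturated, and $w_{24}$ belongs to a degenerate BPS family [2, 3]. Further exact solutions are known at $\xi=1$ and $\xi=2$ [4]. Near the decoupled point $\xi=1$, complex couplings were shown to lift the degeneracy, and the resulting potential was used to study BPS bound states [5].

The possibility of "false" walls was noted in [6]. Metastable walls have been found numerically for the logarithmic effective superpotential of supersymmetric QCD [7], and in a five-dimensional sigma model [8]. With one chiral field every wall is BPS saturated [9], so at least two fields are needed. I am not aware of an earlier answer for renormalizable models with two fields.

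Below, a wall is a nonconstant static solution that depends on one coordinate $z$ and approaches vacua as $z\to\pm\infty$. The fields are complex and the kinetic terms canonical. A wall is globally stable if no configuration with the same limits has lower tension. It is metastable if it is a local minimum of the tension in the Sobolev norm $H^1$ without being globally stable. Three results are obtained.

**(A)** *For any cubic superpotential of two fields, a wall whose trajectory is a straight segment between two vacua either has a negative mode or is globally stable.* Thus the coincidence found in [1] holds for all straight walls.

**(B)** *In the model (1) with $\xi\le2$, every wall is real and either has a negative mode or is globally stable. For $\xi<2$, $\xi\neq1$, the only walls are the BPS walls and $w_{13}$.*

**(C)** *For every $\xi\ne1$ there are real $c_2,c_3$ such that, for all sufficiently small $\epsilon\neq0$, the superpotential*

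$$W+i\epsilon\lambda\,(a^2\Phi+c_2\,a\Phi^2+c_3\Phi^3) \tag{2}$$

*has a metastable wall from $v_4$ to $v_2$. Its tension exceeds $T_{43}+T_{32}$ by an amount of order $\epsilon^2$, and its barrier is at least of order $\epsilon^2$. A metastable wall persists under small changes of all the couplings. For $\mu\le\lambda/73$ one can take $c_2=4/3$, $c_3=1/3$.*

The last statement answers the question of [1], with the smallest possible number of fields. All results are classical.

## 2. The BPS walls

We set $\lambda=a=1$, reverse the irrelevant overall sign of $W$, and write $u=(\phi,\chi)$ for the scalar fields:

$$W=\chi(1-\phi^2)-\tfrac13\xi^2\chi^3,\qquad V=|\nabla W|^2=|Q|^2+4|\phi\chi|^2,\qquad Q=\phi^2+\xi^2\chi^2-1 .$$

Then $W(v_1)=W(v_3)=0$ and $W(v_2)=-W(v_4)=\Delta\equiv2/(3\xi)$. For any superpotential the tension of a configuration going from $v_a$ to $v_b$ has the Bogomol'nyi form

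$$T=\int(|u'|^2+V)\,dz=2|W(v_b)-W(v_a)|+\int\big|u'-\zeta\,\overline{\nabla W}\big|^2dz, \tag{3}$$

where $\zeta$ is the phase of $W(v_b)-W(v_a)$. BPS walls make the last term vanish and are therefore globally stable.

We recall the real BPS solutions [2–4] in a convenient form. They obey $u'=\nabla W$, that is,

$$\phi'=-2\phi\chi,\qquad \chi'=-Q. \tag{4}$$

For $\phi>0$ put $n=2/\xi^2$ and $x=\phi^{-1/n}$. Then $x'=\xi^2\chi x$ and $x''=\xi^2(x-x^{1-2n})$, so that

$$\xi^2\chi^2x^2=R(x)-E,\qquad R(x)=2\int_1^x(y-y^{1-2n})\,dy, \tag{5}$$

with a constant $E$.

Consider the orbits ending at $v_2$. For $E<0$ they pass through $\phi=1$ with $Q>0$. For $E=0$ one has the side wall $u_*$ from $v_1$ to $v_2$. For $E>0$ one has a wall $u_b$ from $v_4$ to $v_2$, with $u_b(0)=(b,0)$ and $E=R(b^{-1/n})$. Here $\phi$ is even in $z$ and $\chi$ is odd, and $E$ decreases to zero as $b\to1$. Including $\phi\le0$ gives a smooth family $u_b$, $-1<b<1$, with $u_0=(0,\xi^{-1}\tanh\xi z)$.

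The mode $\eta=\partial_bu_b$, like $u_b'$, satisfies

$$\eta'=M\eta,\qquad M=\nabla\nabla W=-2\begin{pmatrix}\chi&\phi\\ \phi&\xi^2\chi\end{pmatrix}. \tag{6}$$

The two modes are orthogonal by parity. The matrix $M$ is negative definite at $v_2$, positive definite at $v_4$, and has eigenvalues $\pm2$ at $v_1$ and $v_3$.

## 3. Local and global stability of straight walls

In this section $W$ is an arbitrary cubic polynomial. By a shift, a unitary rotation and a common rescaling of the fields, we place the two vacua at $(\pm1,0)$ and the wall at $\chi=0$ with real $\phi$.

On the line $\chi=0$ each component of $\nabla W$ is a polynomial of degree at most two that vanishes at $\phi=\pm1$. Hence, up to a constant,

$$W=\alpha\left(\tfrac13\phi^3-\phi\right)+\beta\chi(\phi^2-1)+\tfrac12(m+\nu\phi)\chi^2+\tfrac13d\,\chi^3 .$$

Rescaling $z$ gives $|\alpha|^2+|\beta|^2=1$. The wall is then $\phi=\pm\tanh z$, with tension $8/3$. If $\beta=0$ it is BPS saturated, so let $\beta\ne0$.

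Write $V=|Y_1|^2+|Y_2|^2$ with $Y_1=\bar\alpha W_\phi+\bar\beta W_\chi$ and $Y_2=\alpha W_\chi-\beta W_\phi$. To first order in $\chi$,

$$Y_1=\phi^2-1+\chi\,[2\bar\alpha\beta\phi+\bar\beta(m+\nu\phi)],\qquad Y_2=\chi\,[\alpha(m+\nu\phi)-2\beta^2\phi],$$

and the remaining terms are constant multiples of $\chi^2$. For $\chi=0$ to solve the field equations, the first bracket must vanish along the wall. Thus $m=0$ and $\nu=-2\bar\alpha\beta/\bar\beta$, and the second bracket equals $-2\phi\beta/\bar\beta$. After a phase rotation of $\chi$,

$$V=|\phi^2-1+k\chi^2|^2+|\chi|^2\,|2\phi-t\chi|^2,\qquad k\ge0,\quad t\in\mathbb C. \tag{7}$$

Small real perturbations of $\chi$ are governed by the operator $-\partial_z^2+4-(4+2k)\,\mathrm{sech}^2z$. For $k=1$ it annihilates $\mathrm{sech}^2z$. For $k>1$ it therefore has a negative mode.

For $k\le1$ we use an auxiliary superpotential, in the spirit of the second superpotentials of [4]:

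$$U=\tfrac13\phi^3-\phi+k\phi\chi^2-\tfrac13kt\chi^3,\qquad V-|\nabla U|^2=(1-k^2)|\chi|^2|2\phi-t\chi|^2\ge0 .$$

Applying (3) to $U$ gives $T\ge2|U(1,0)-U(-1,0)|=8/3$ for every configuration joining the two vacua. The wall attains this bound, which proves (A).

The model (1) corresponds to $t=0$, $k=\xi^2$. In particular $w_{13}$ is globally stable for all $\xi\le1$.

## 4. All walls of the undeformed model at $\xi\le2$

The static equations are

$$\phi''=2\bar\phi Q+4\phi|\chi|^2,\qquad \chi''=2\xi^2\bar\chi Q+4\chi|\phi|^2. \tag{8}$$

We first show that the fields are real. Write $\phi=\phi_1+i\phi_2$, $\chi=\chi_1+i\chi_2$ and $\rho_j=\phi_j^2+\xi^2\chi_j^2$, so that $\mathrm{Re}\,Q=\rho_1-\rho_2-1$. Dropping the squares of first derivatives, one finds from (8)

$$\rho_1''\ge4(\phi_1^2+\xi^4\chi_1^2)\,\mathrm{Re}\,Q+8N_1,\qquad \rho_2''\ge-4(\phi_2^2+\xi^4\chi_2^2)\,\mathrm{Re}\,Q+8N_2 .$$

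Here, with $p=\phi_1\phi_2$ and $q=\chi_1\chi_2$,

$$N_j=(p+\xi^2q)(p+\xi^4q)+\phi_j^2|\chi|^2+\xi^2\chi_j^2|\phi|^2 .$$

The inequalities $p^2+\xi^6q^2\ge2\xi^3|pq|$ and $\phi_1^2\chi_2^2+\xi^2\chi_1^2\phi_2^2\ge2\xi|pq|$, together with the latter under $1\leftrightarrow2$, give

$$N_j\ge(1+\xi^2)\left[\xi(2-\xi)|pq|+\phi_j^2\chi_j^2\right]\ge0 .$$

Moreover $N_2>0$ whenever $\rho_1\rho_2>0$. If $\phi_2\chi_2\neq0$ this follows from the bound. Otherwise $pq=0$, and it is evident from the definition.

At both infinities $\rho_1\to1$ and $\rho_2\to0$. Let $\hat\rho=\max\rho_2$. A maximum of $\rho_1$ above $1+\hat\rho$ would have $\mathrm{Re}\,Q>0$ and hence $\rho_1''>0$, so $\rho_1\le1+\hat\rho$ everywhere.

Suppose $\hat\rho>0$. At the maximum of $\rho_2$ we have $\mathrm{Re}\,Q\le0$, and $\rho_2''\le0$ then forces $\mathrm{Re}\,Q=N_2=0$. But $\mathrm{Re}\,Q=0$ implies $\rho_1>0$ and so $N_2>0$. This contradiction shows that **the wall is real and $Q\le0$.**

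For a real wall $|u'|^2=V>0$, and the vectors $r_\pm=u'\mp\nabla W$ obey $r_\pm'=\mp Mr_\pm$. If the wall ends at $v_2$, a nonzero $r_+$ would grow as $z\to+\infty$. Hence $r_+\equiv0$, and the wall is one of those in Section 2, with $E<0$ excluded by $Q\le0$. By symmetry, every wall with an end at $v_2$ or $v_4$ is BPS saturated.

It remains to consider walls with both ends among $v_1,v_3$. We may assume that the wall starts at $v_1$. Since $W$ has the same value at the two ends, neither $r_+$ nor $r_-$ can vanish. So $u'$ is never parallel to $\nabla W$, and $u'\wedge\nabla W$ has a fixed sign. At a zero of $\phi$ this product equals $-Q\phi'$, with $Q<0$. Thus $\phi'$ has the same nonzero sign at all zeros of $\phi$, and there is at most one zero.

Because $|u'|^2=V$, we can introduce an angle $\gamma$ by

$$\phi'=Q\sin\gamma+2\phi\chi\cos\gamma,\qquad \chi'=2\phi\chi\sin\gamma-Q\cos\gamma .$$

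Substitution in (8) gives

$$\gamma'=4\phi\cos\gamma+2(\xi^2-1)\chi\sin\gamma. \tag{9}$$

Near $v_1$ the linearized equations are $\delta u''=4\,\delta u$. It follows that $\gamma\to\pi/2$ on leaving $v_1$, whereas arrival at $v_1$ would require $\gamma\to-\pi/2$ modulo $2\pi$. By (9), $\gamma$ cannot leave $(0,\pi)$ while $\phi>0$. Therefore $\phi$ has exactly one zero $z_0$, and the wall ends at $v_3$. At $z_0$ too $\sin\gamma>0$, since $\phi'\neq0$ there.

For $z\le z_0$ put $\sigma=\cot\gamma$ and $Z=\chi+\phi\sigma$. Then

$$\chi'=(2\phi\chi-Q\sigma)\sin\gamma,\qquad \sigma'=\frac{2(1-\xi^2)\chi-4\phi\sigma}{\sin\gamma},\qquad Z'=\phi\,\frac{2(4-\xi^2)\chi-4Z}{\sin\gamma}. \tag{10}$$

Suppose that $\chi\not\equiv0$. Near $z=-\infty$ it is a decaying solution of $\chi''=(4+o(1))\chi$, so it has a fixed sign there, which we take to be positive. Both $\sigma$ and $Z$ vanish at $-\infty$. Integrate the last two equations of (10) from $-\infty$. Up to and including the first zero of $\chi$, the function $\sigma$ has the sign of $1-\xi^2$, and $Z$ has the sign of $4-\xi^2$.

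For $\xi<2$, $\xi\ne1$, it follows that $\chi$ has no zero at $z\le z_0$:

- If $\xi<1$, the first zero would have $\chi'=-Q\sigma\sin\gamma\ge0$, while a first zero requires $\chi'<0$.
- If $1<\xi<2$, it would have $Z=\phi\sigma\le0$, while $Z>0$.

So at $z_0$ the product $\chi\chi'=-Q\sigma\chi\sin\gamma$ is nonzero and has the sign of $1-\xi^2$. The reflected wall $\big(-\phi(2z_0-z),\chi(2z_0-z)\big)$ also starts at $v_1$ and must have the same property. But the reflection reverses the sign of $\chi\chi'$. Hence $\chi\equiv0$, and the wall is $w_{13}$.

At $\xi=1$ the fields $\phi\pm\chi$ decouple. The walls from $v_1$ to $v_3$ are $\phi\pm\chi=-\tanh(z-z_\pm)$. They have tension $8/3$ and are globally stable by Section 3.

At $\xi=2$ we have $Z\equiv0$. So $u(z_0)=0$, the wall is odd about $z_0$, and $\phi'=(Q-2\chi^2)\sin\gamma\le0$. Such walls were found in [4]. Their instability can be checked directly. Let $I$ be the interval between the zeros of $\chi'$ nearest to $z_0$, and take $\delta\chi=\chi'$ on $I$ and zero elsewhere. By the derivative of (8), the second variation of $T$ is

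$$-4(\xi^2+2)\int_I\phi\phi'\,\chi\chi'\,dz<0 .$$

Together with Section 3, this proves (B).

## 5. Lifting of the degeneracy

We now turn to the model (2). In our units, and up to the immaterial sign of $\epsilon$, it is

$$W_\epsilon=W+i\epsilon P(\phi),\qquad P=\phi+c_2\phi^2+c_3\phi^3 .$$

The vacua move smoothly with $\epsilon$ and keep their labels. The critical values are $W(v_a)+i\epsilon P(\phi_a)+O(\epsilon^2)$. Since $P(0)=0$, the phase $\zeta$ for the transition $v_4\to v_2$ is $1+O(\epsilon^2)$. Let $T_0=2|W_\epsilon(v_2)-W_\epsilon(v_4)|$ be the BPS bound for this transition.

We use the operator $L=\partial_z-M$ from $H^1$ to $L^2$. It is Fredholm, because $M$ has invertible limits at both infinities. On any of the backgrounds $u_b$ or $u_*$ the adjoint $L^\dagger=-\partial_z-M$ has no kernel, since its null solutions grow towards $v_2$. The kernel of $L$ is spanned by $u_b'$ and $\eta$ in the first case, and by $u_*'$ in the second.

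The side walls survive as BPS walls. Indeed, linearize $u'=e^{i\theta}\overline{\nabla W_\epsilon}$ about $u_*$ at $\epsilon=0$, in the fields $\delta u=p+iq$ and in $\theta$. The result is $Lp-i(L^\dagger q+\theta u_*')$. This map is onto, so the implicit function theorem applies. The other three sides are related to this one by symmetry. Their tensions follow from (3):

$$T_{43}+T_{32}=T_0+3\xi\epsilon^2P(-1)^2+O(\epsilon^3),\qquad T_{41}+T_{12}=T_0+3\xi\epsilon^2P(1)^2+O(\epsilon^3). \tag{11}$$

The family $u_b$, in contrast, acquires a potential. Its form is familiar from supersymmetric quantum mechanics and was used near $\xi=1$ in [5]. We need it for all $\xi$, with control over the other modes.

Fix a compact interval $J\subset(-1,1)$ and consider the configurations

$$u=u_b+\vartheta_\epsilon+\psi,\qquad b\in J,\quad\|\psi\|_{H^1}\le\delta,\quad\psi\perp u_b',\ \eta. \tag{12}$$

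Here $\vartheta_\epsilon(z)=O(\epsilon)$ interpolates with a fixed smooth step between the displacements of $v_4$ and $v_2$. Orthogonality refers to the real $L^2$ product.

By (3), $T-T_0=\|D\|^2$ with $D=u'-\zeta\overline{\nabla W_\epsilon}$. This is a smooth $L^2$-valued function of $b,\psi,\epsilon$. For $\psi=p+iq$,

$$D=Lp+i\left[-L^\dagger(q+\mathrm{Im}\,\vartheta_\epsilon)+\epsilon\nabla P(u_b)\right]+O(\epsilon^2+\|\psi\|_{H^1}^2).$$

The Fredholm property gives $\|Lp\|^2+\|L^\dagger q\|^2\ge c\|\psi\|^2_{H^1}$ with $c>0$, uniformly on $J$. Fix $\delta$ small, and then let $\epsilon$ be small. Then $T$ is uniformly convex in $\psi$. It has a unique minimizer $\psi=O(\epsilon)$, continuous in $b$, and $T-T_0\ge c\delta^2/2$ on the sphere $\|\psi\|_{H^1}=\delta$.

At leading order, minimizing over $q$ leaves the projection of the square bracket on $\ker L$. The term with $\vartheta_\epsilon$ drops out on integrating by parts. The product of $\nabla P$ with $u_b'$ vanishes, because $P$ is zero at both ends. Its product with $\eta$ is $f'(b)$, where

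$$f(b)=\int P(\phi_b)\,dz,\qquad g(b)=\int|\eta|^2dz .$$

Primes on functions of $b$ denote $d/db$. Thus, uniformly on $J$,

$$\min_\psi T=T_0+3\xi\epsilon^2F(b)^2+O(\epsilon^3),\qquad F=\frac{f'}{\sqrt{2g/\Delta}}. \tag{13}$$

Suppose now that

$$P(-1)^2<\min_JF^2<\min_{\partial J}F^2. \tag{14}$$

Let $\mathcal N$ be the closed set of all translates of the configurations (12). Those with $b$ inside $J$ and $\|\psi\|_{H^1}<\delta$ are interior points of $\mathcal N$. Indeed, for any nearby configuration the two orthogonality conditions can be restored by adjusting the position and $b$. The Jacobian of this adjustment is $\mathrm{diag}(\|u_b'\|^2,-g)+O(\delta+|\epsilon|)$.

By (13) and (14), the minimum of $T$ on $\mathcal N$ is attained at an interior point. On the boundary of $\mathcal N$ the tension is higher by at least $\kappa\epsilon^2$, for some $\kappa>0$. The minimizer is therefore an exact solution of the field equations and a local minimum of $T$. Every continuous path from it to a lower tension must climb by at least $\kappa\epsilon^2$. By (11), its tension exceeds $T_{43}+T_{32}$ by a positive amount of order $\epsilon^2$.

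At fixed $\epsilon$, these strict inequalities, the convexity in $\psi$ and the side walls all survive small changes of the cubic superpotential. To prove (C), it remains to satisfy (14).

## 6. Shape of the potential: metastable walls

We need four properties of $F$ on $0\le b<1$. Note that $F$ is linear in $P$.

**The value at $b=0$.** Here $\eta=(\mathrm{sech}^n\xi z,\,0)$. With $I_p=\int_{-\infty}^\infty\mathrm{sech}^py\,dy$ we get

$$F(0)=F_0\equiv I_n\sqrt{\frac{n}{6I_{2n}}}, \tag{15}$$

independently of $c_2$ and $c_3$.

**Positivity.** For $b>0$, eq. (6) reads

$$(\eta_\phi/\phi)'=-2\eta_\chi,\qquad(-\eta_\chi)'=2\phi^2\,(\eta_\phi/\phi)-2\xi^2\chi\,(-\eta_\chi),$$

with $\eta(0)=(1,0)$. Both $\eta_\phi/\phi$ and $-\eta_\chi$ are therefore positive for $z>0$. Since $\eta_\phi$ is even, each $\int\phi_b^j\,dz$ has a positive derivative in $b$.

Also $(\phi\chi)'=\phi-\phi^3-(\xi^2+2)\phi\chi^2$, so

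$$\int(\phi_b-\phi_b^3)\,dz=(\xi^2+2)\int_0^b\chi\,d\phi ,$$

where $\chi\ge0$ is given by (5). This area increases with $b$. Writing $P=(\phi-\phi^3)+c_2\phi^2+(1+c_3)\phi^3$, we conclude that

$$F>0\quad\text{if } c_2>0 \text{ and } c_3\ge-1. \tag{16}$$

**The limit $b\to1$.** We claim that

$$F(b)\to P(1). \tag{17}$$

Define $s>0$ by $\phi_b(s)=1/2$. Then $s\to\infty$, and $u_b(s+\cdot)$ tends locally uniformly to the side wall $u_*$. Fix a large $\ell$ and take $b$ near 1.

For $z\ge s+\ell$ the matrix $M$ is uniformly negative definite, so $\eta$ decays exponentially. For $0\le z\le s-\ell$, eq. (5) gives $\phi\ge3/4$ and $0\le(1+\xi^2)\chi\le1/2$. There $\Lambda=-\eta_\phi\eta_\chi\ge0$ satisfies $\Lambda(0)=0$ and

$$\Lambda'=2\phi|\eta|^2-2(1+\xi^2)\chi\Lambda\ge|\eta|^2\ge2\Lambda .$$

It follows that $\int_0^z|\eta|^2\le\Lambda(z)\le\Lambda(s-\ell)\,e^{-2(s-\ell-z)}$.

Thus the functions $\eta(s+\cdot)/|\eta(s)|$, taken on $z>-s$ and extended by zero, have uniformly exponential tails. Along subsequences they converge in $L^1\cap L^2$ to a nonzero element of $\ker L$ on $u_*$. As $\eta_\phi>0$, the limit is $-Cu_*'$ with $C>0$. Using $\int|u_*'|^2=\Delta$, we obtain

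$$f'/|\eta(s)|\to2CP(1),\qquad g/|\eta(s)|^2\to2C^2\Delta ,$$

which is (17). From now on $F$ is regarded as a continuous function on $[0,1]$.

**The approach to the limit.** Put

$$A=P''(1)+(\xi^2-1)P'(1)=\xi^2-1+2\xi^2c_2+3(1+\xi^2)c_3 .$$

We show that

$$F(b)<P(1)\ \text{ for } b<1 \text{ close to } 1,\qquad\text{if } A>0 \text{ and } P(1)>0. \tag{18}$$

An expansion of $g$ can be avoided by introducing

$$G(b)=\frac2\Delta\int_0^\infty\big(\Delta-W(u_b)\big)\,dz .$$

We have $G'=-(2/\Delta)\int_0^\infty u_b'\cdot\eta\,dz$ and $\int_0^\infty|u_b'|^2dz=\Delta$. The Cauchy–Schwarz inequality gives $|G'|\le\sqrt{2g/\Delta}$. Since $f'>0$ near $b=1$ by (17), it suffices to prove $f'<P(1)G'$ there.

Changing the variable to $x$ by (5), with $x_0=b^{-1/n}$, gives

$$f-P(1)G=\frac2\xi\int_{x_0}^\infty\left\{\frac{P(\phi)-P(1)}{\sqrt{R-E}}+\frac{P(1)}{2x}\left[3(1-\phi^2)-\frac{R-E}{x^2}\right]\right\}dx .$$

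Differentiate in $E$ as $E\to0$. The region $x>x_1$, with a fixed $x_1>1$, contributes $O(1)$. So does the second term in the region $x<x_1$: its value at $x_0$ is $O(E^{1/2})$, while $dx_0/dE=O(E^{-1/2})$.

In the first term define a smooth coordinate $t$ near $x=1$ by $R=2nt^2$. Since $R''(1)=4n$ and $R'''(1)=-4n(2n-1)$,

$$x-1=t+\tfrac16(2n-1)t^2+\dots,\qquad \big(P(\phi)-P(1)\big)\,dx=\left[-nP'(1)\,t+\tfrac12n^2A\,t^2+t^3h(t)\right]dt,$$

with a smooth function $h$. The substitution $t^2=\tau^2+E/(2n)$ turns this contribution, including the factor $2/\xi=\sqrt{2n}$, into

$$\int_0^{\tau_1}\left[-nP'(1)+\tfrac12n^2A\,t+t^2h(t)\right]d\tau .$$

The upper limit is smooth in $E$, and $\partial t/\partial E=1/(4nt)$. Only the middle term has an unbounded derivative, and

$$\frac{d}{dE}\big(f-P(1)G\big)=\frac{nA}{16}\ln\frac1E+O(1).$$

As $dE/db<0$, this proves (18).

We can now choose the couplings. Start from $c_2=0$. Then $A>0$ means

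$$c_3>c_A\equiv\frac{1-\xi^2}{3(1+\xi^2)},$$

while $F(0)>P(1)$ means $c_3<F_0-1$. These two requirements turn out to be compatible at every $\xi\ne1$. We have $1+c_A=4(n+1)/[3(n+2)]$. Using $I_{p+2}=pI_p/(p+1)$, $I_pI_{p+1}=2\pi/p$ and $I_5=3\pi/8$, we find

$$\frac{F_0^2}{(1+c_A)^2}=\frac{3}{32}\,\frac{n(n+2)^2I_n^2}{(n+1)^2I_{2n}}=\frac{I_5\,I_{2n+1}}{I_{n+3}^2}. \tag{19}$$

The index $n+3$ is the mean of $5$ and $2n+1$. By the Cauchy–Schwarz inequality, the ratio (19) is strictly greater than 1 unless $n=2$, that is, unless $\xi=1$.

So let $\xi\ne1$, and fix $c_*$ with $c_A<c_*<F_0-1$. Note that $c_*>-1/3$. The function

$$m(c_2,c_3)=\min_{[0,1]}F-P(1)$$

is continuous, and $m(0,c_*)<0$ by (18). Choose $c_2>0$ so small that

$$m(c_2,c_*)<-2c_2,\qquad1+c_2+c_*<F_0,\qquad c_2-1<c_* .$$

At $c_3=c_2-1$ we have $P(1)=2c_2$, and (16) gives $m>-2c_2$. By continuity, some $c_3$ between $c_2-1$ and $c_*$ has $-2c_2<m<0$. For this choice $|P(-1)|=P(1)-2c_2$, and therefore

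$$|P(-1)|<\min_{[0,1]}F<P(1)<F(0). \tag{20}$$

In view of (17), condition (14) holds for $J=[0,b_2]$ with $b_2$ close to 1. This proves (C) for all $\xi\ne1$.

For small $\xi$ the couplings can be given explicitly. Take

$$P=\tfrac13\,\phi(\phi+1)(\phi+3).$$

Then $P(-1)=0$, $P(1)=8/3$ and $A=14\xi^2/3>0$. The first two inequalities of (20) follow from (16) and (18). Since $I_p$ decreases with $p$, we have $I_n^2>2\pi/n$ and $I_{2n}^2<2\pi/(2n-1)$. Hence

$$F_0^2>\tfrac16\sqrt{2\pi(2n-1)} ,$$

which exceeds $64/9$ for $n\ge146$. Thus (20) holds for $\mu/\lambda\le1/73$, as stated in (C).

## 7. Summary

The agreement of local and global stability observed in [1] is exact for every straight wall in a renormalizable two-field model. It is also exact for walls of any shape in the model (1) with $\mu\le4\lambda$.

It is not universal. Every model (1) is a limit of renormalizable two-field models with a metastable wall; the point $\mu=\lambda$ is reached from neighboring values of $\xi$. By (11), (13) and (20), this wall is a bound state of $w_{41}$ and $w_{12}$ whose tension still lies above that of the other pair, $w_{43}+w_{32}$. A barrier separates it from that pair.

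The argument does not estimate how large $\epsilon$ may be, and it does not classify the walls of the undeformed model at $\mu>4\lambda$. Loop corrections and the tunneling rate of the metastable wall have not been considered here.
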